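\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cpk}{{\mathbb{CP}}^2}
\newcommand{\cpkk}{\overline{{\mathbb{CP}}^2}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\s}{\mathfrak s}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Exotic definite four-manifolds and three-manifold groups]{Exotic definite four-manifolds with three-manifold fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(Y)$ be the spin of a rational homology three-sphere $Y$. We prove that the definite four-manifold $S(Y)\#k\cpkk$ has infinitely many smooth structures for every $k\geq 1$, provided that some prime summand of $Y$ is aspherical or is a lens space of even order. The case $Y=\mathbb{RP}^3$ is a theorem of Stipsicz and Szab\'o. For aspherical $Y$ and $k=1$ our smooth structures are irreducible.
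\end{abstract}
\maketitle

\section{Introduction}

The first closed exotic definite four-manifold, due to Levine, Lidman and Piccirillo \cite{LLP}, has fundamental group $\Z/2\Z$. Stipsicz and Szab\'o \cite{SS0,SS} then showed that every smoothable closed definite four-manifold with this group and $b_2>0$ has infinitely many smooth structures. Later work treats $\Z/2\Z\times\Z/2\Z$ \cite{HNP}, the groups $\Z/(4m+2)\Z$ and products of $\Z/2\Z$ with three-manifold groups \cite{BSS}, further infinite groups \cite{CT}, and irreducible examples with $b_2=3$ \cite{BSS2}. All of these groups map onto $\Z/2\Z$.

The \emph{spin} $S(Y)$ of a closed oriented three-manifold $Y$ is the result of surgery on $S^1\times Y$ along $S^1\times\{pt\}$, with the product framing. Its fundamental group is $\pi_1(Y)$, and it is a rational homology sphere if $Y$ is. Up to homeomorphism and orientation, the manifolds of \cite{SS} are $S(\mathbb{RP}^3)\#k\cpkk$ with $k\geq1$. Our main result replaces $\mathbb{RP}^3$ by a general three-manifold.

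\begin{thm}\label{thm:main}
Let $Y$ be a rational homology three-sphere with a prime summand that is aspherical or is a lens space of even order. Then for every $k\geq 1$ the definite four-manifolds $S(Y)\#k\cpkk$ and $S(Y)\#k\cpk$ admit infinitely many pairwise non-diffeomorphic smooth structures.
\end{thm}

Thus the theorem applies to every rational homology sphere whose fundamental group is nontrivial and torsion-free, with no condition on $H_1(Y;\Z)$. We call a closed four-manifold \emph{irreducible} if in every smooth connected sum decomposition one summand is homeomorphic to $S^4$.

\begin{thm}\label{thm:irr}
If $Y$ is an aspherical rational homology three-sphere, then $S(Y)\#\cpkk$ admits infinitely many irreducible smooth structures.
\end{thm}

In \cite{BSS} it is asked which groups occur for irreducible fake projective planes. By Theorem~\ref{thm:irr} the group of every aspherical rational homology sphere does. If $Y$ is an integral homology sphere, the examples have the integral homology of $\cpk$ and no double cover. For lens spaces, Donaldson's theorem \cite{Do} and the classification of Hambleton and Kreck \cite{HK} (see \cite[Section~2.1]{BSS}) turn Theorem~\ref{thm:main} into the following statement, which contains the main theorem of \cite{SS}.

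\begin{cor}
A smoothable closed oriented definite four-manifold with $b_2>0$ and cyclic fundamental group of even order admits infinitely many smooth structures. \qed
\end{cor}

Every knot in $Y$ determines a Montesinos twin in $S(Y)$. We replace a once blown-up neighbourhood of this twin by a homeomorphic manifold $W$, and detect the change in a finite cover. The manifold $W$ is built from the block of Akhmedov and Park \cite{AP}, in the form worked out in \cite{SS} with the help of \cite{BK}. As in \cite{LLP,SS,BSS}, we close up the block with an involution of a genus two surface. Our involution has a fixed circle, so it produces a fixed torus, in the spirit of \cite{FKV}. We arrange that the Lagrangian framing of this torus is not the null-homologous one. This lets the Seiberg--Witten invariants survive in covers containing many copies of the double cover of $W$.

\begin{rem}
We do not reach the case $k=0$. Nor do we treat connected sums of odd order lens spaces and non-cyclic spherical space forms; in particular we prove nothing for fundamental groups of odd order. Results on spun lens spaces that are conditional on recently announced exotic four-spheres appear in \cite{HS}. They are not used here.
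\end{rem}

Section~\ref{sec:back} collects the tools we need. In Section~\ref{sec:twin} we construct $W$ and compute its invariants. Section~\ref{sec:asph} deals with aspherical $Y$ and proves Theorem~\ref{thm:irr}. Section~\ref{sec:lens} deals with lens spaces and completes the proof of Theorem~\ref{thm:main}.

\section{Background}\label{sec:back}

\subsection{Twins and their topological classification}
Let $K\subset Y$ be a framed knot through the point used to define $S(Y)$. Then
\begin{equation}\label{eq:spin}
S(Y)=P\cup \bigl(S^1\times (Y-\mathrm{int}\,\nu K)\bigr),
\end{equation}
where $P$ is the result of the surgery on $S^1\times\nu K$. It is a neighbourhood of a twin \cite{Mo}. The group $H_1(\partial P)$ has a basis consisting of the circle factor $s$, the meridian $\mu_K$ and the longitude $\lambda_K$. Taking the unknot in $S^3$, we see that $P$ is the exterior of the unknotted torus in $S^4$, with meridian $\lambda_K$. So $\pi_1(P)=\Z$ is generated by $\lambda_K$, while $s$ and $\mu_K$ die in $P$. Over $\Lambda=\Z[t^{\pm1}]$ the equivariant intersection form of $P$ is
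\[
\mathcal H=\begin{pmatrix}0&t-1\\ t^{-1}-1&0\end{pmatrix}.
\]

\begin{prop}\label{prop:top}
Let $W$ be a compact oriented smooth four-manifold with boundary $T^3$. Suppose that $\pi_1(W)=\Z$ is generated by a boundary class $g$, and that the equivariant form of $W$ is $\mathcal H\oplus\langle-1\rangle$. Let $f\colon\partial W\to\partial P$ be an orientation preserving diffeomorphism which sends $g$ to $\lambda_K$, and the kernel of $H_1(\partial W)\to H_1(W)$ to $\langle s,\mu_K\rangle$. Then $f$ extends to a homeomorphism $W\to P\#\cpkk$.
\end{prop}

\begin{proof}
Fill $W$ with $T^2\times D^2$ along $g$. The result is homeomorphic to $\cpkk$ by \cite{Fr}. By Conway and Powell \cite[Theorem~1.4]{CP}, two closed oriented locally flat surfaces of the same genus in a closed simply connected four-manifold are equivalent under an orientation preserving homeomorphism if their exteriors have fundamental group $\Z$ and isometric equivariant forms. Applying this to the core torus and the unknotted torus gives a homeomorphism $W\to P\#\cpkk$ sending $g$ to $\pm\lambda_K$.

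Spinning a strong inversion of the unknot gives a self-diffeomorphism of $P\#\cpkk$ which reverses $\lambda_K$. By Hirose \cite{Hi}, every orientation preserving diffeomorphism of the unknotted torus extends over $\cpkk$. These extensions fix $\lambda_K$ and realize all of $SL_2(\Z)$ on $\langle s,\mu_K\rangle$. We can therefore make the homeomorphism agree with $f$ on $H_1(\partial W)$, and then on $\partial W$ after an isotopy.
\end{proof}

\subsection{A symplectic building block}\label{ssec:block}
We summarize what we need from \cite[Sections~3 and~4]{SS}, with the parameter $n$ there equal to $1$. Let $T^4=T^2\times T^2$ have coordinates $z_1,\dots,z_4$, and let $x,y,a,b$ be the corresponding coordinate loops. There are disjoint Lagrangian tori $T_1$ and $T_2$, parallel to $x\times a$ and $y\times a$, lying at different values of $z_4$. The manifold $T^4\#\cpkk$ contains a symplectic genus two surface $\Sigma$ of square zero which misses $T_1\cup T_2$.

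The exceptional sphere $E$ meets $\Sigma$ twice. Generic tori $A=T^2\times\{pt\}$ and $B=\{pt\}\times T^2$ meet $\Sigma$ once and twice, respectively, and miss $E$. All these intersections are positive, and $E,A,B$ miss $T_1\cup T_2$.

Let $\mu_i$ be the meridian of $T_i$. Let $\ell_1$ be the Lagrangian push-off of $x$ from $T_1$, and $\ell_2$ that of $a$ from $T_2$. Perform the two Luttinger surgeries with slopes $\mu_i-\ell_i$, remove an open neighbourhood of $\Sigma$, and call the result $V$. Then $\chi(V)=3$ and $\sigma(V)=-1$.

\begin{prop}[{\cite[Section~4.3]{SS}}]\label{prop:V}
There are an identification $\partial V=\Sigma\times S^1$ and standard generators $u_1,v_1,u_2,v_2$ of $\pi_1(\Sigma)$ with the following properties, where $m$ is the circle factor.
\begin{enumerate}
\item In $\pi_1(V)$ we have $[x,a]=[y,a]=1$, $[b^{-1},y^{-1}]=x$, $[b^{-1},x^{-1}]=a$, $[x,y]=m$ and $[a,b]\in\langle m\rangle$.
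\item In $\pi_1(V)$ we have $u_1\in x^2\langle m\rangle$, $v_1=y$, $u_2=a$ and $v_2=b$.
\item The quotient of $\pi_1(V)$ by the normal closure of $m$ is generated by $x,y,a,b$.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor:nil}
The image $H$ of $\pi_1(\partial V)$ in $\pi_1(V)$ is nilpotent and contains $x,y,a,b$. Its abelianization is generated by $y$ and $b$, and $u_1,u_2,m$ vanish there.
\end{cor}

\begin{proof}
Since $x=[b^{-1},y^{-1}]\in H$, the group $H$ is generated by $x,y,a,b,m$. The element $m$ is central in $H$. Modulo $m$, the element $a$ is central. Modulo $m$ and $a$, the element $x$ is central, and the quotient by all three is abelian. Finally, $m$, $a$ and $x$ are commutators in $H$.
\end{proof}

\subsection{Seiberg--Witten invariants}
For a closed oriented four-manifold $X$ with $b_2^+>1$, put
\[
M(X)=\max_\s|SW_X(\s)|,\qquad
\SW_X=\sum_\s SW_X(\s)\,e^{PD(c_1(\s))}\in\Z[H_2(X;\Z)].
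\]
If $b_2^+=1$ and $b_1=0$, we define $M(X)$ by taking the maximum over both chambers as well. It is finite, because crossing the wall changes an invariant by at most one. We use the adjunction inequality in the following form: if $b_2^+>1$ and $SW_X(\s)\ne0$, then $|c_1(\s)[S]|+[S]^2\leq 2g(S)-2$ for every embedded surface $S$ with $g(S)\geq1$ and $[S]^2\geq0$.

The next lemma is essentially in \cite[Section~2]{BSS}.

\begin{lem}\label{lem:distinguish}
Suppose that the manifolds $X_n$ have covers $\wt X_n$ of a fixed finite degree $d$ with $M(\wt X_n)\to\infty$. Let $N$ be a closed negative definite four-manifold with $b_1(N)=0$, possibly with $b_2(N)=0$. Then the manifolds $X_n\#N$ represent infinitely many diffeomorphism types.
\end{lem}

\begin{proof}
The manifold $\wt X_n\#dN$ is a $d$-fold cover of $X_n\#N$. By \cite{Do} and the blow-up formula \cite{KMT}, we have $M(\wt X_n\#dN)\geq M(\wt X_n)$. A closed manifold has only finitely many oriented $d$-fold covers.
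\end{proof}

\subsection{Gluing along three-tori}
Let $C$ be compact and oriented with boundary $T^3$. For a primitive class $v\in H_1(T^3)$, let $C(v)$ be the filling by $T^2\times D^2$ in which $v$ bounds a disk. Fix a spin$^c$ structure on $C$ whose Chern class vanishes on the boundary, and let $\Phi(v)$ be the sum of the invariants of its extensions to $C(v)$. Morgan, Mrowka and Szab\'o \cite{MMS} proved that, with suitable signs,
\begin{equation}\label{eq:MMS}
\Phi(pv+qw)=p\,\Phi(v)+q\,\Phi(w).
\end{equation}
For fillings with $b_2^+=1$ one uses corresponding chambers, as in \cite{FPS}.

We also need two consequences of Taubes' gluing theorem for essential three-tori \cite[Theorem~1.1]{Ta}. Call a torus \emph{essential} if it has square zero and its homology class has infinite order.

\emph{Fiber sums.} Let $X$ be a fiber sum of $X_1$ and $X_2$ along essential tori $\Theta_1$ and $\Theta_2$, where $b_2^+(X_i)>1$. Let $H^\circ\subset H_2(X)$ be generated by the classes of the two torus exteriors, and let
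\[
\pi\colon H^\circ\to \mathcal A=\bigl(H_2(X_1)\oplus H_2(X_2)\bigr)/([\Theta_1]-[\Theta_2])
\]
be the natural map. Taubes' theorem, applied to $X$, $X_1$ and $X_2$, shows that $\SW_X$ is supported in $H^\circ$ and that
\begin{equation}\label{eq:sum}
\pi_*\SW_X=\pm\,\SW_{X_1}\,(\tau-\tau^{-1})^2\,\SW_{X_2},\qquad \tau=e^{[\Theta_1]}.
\end{equation}
The formula also holds if $X_1=S^1\times Y$ with $b_1(Y)=1$ and $\Theta_1=S^1\times(\text{a knot})$. In that case $\SW_{X_1}$ is the Laurent series of \cite{MT,Tu}, and $\SW_{X_1}(\tau-\tau^{-1})^2$ is a finite sum.

\emph{Knot surgery.} If $b_2^+(X)>1$ and $X_J$ is obtained by knot surgery with the knot $J$ along an essential torus $\Theta$, then
\begin{equation}\label{eq:knot}
\SW_{X_J}=\pm\,\SW_X\cdot\Delta_J(e^{2[\Theta]}).
\end{equation}
This is the formula of Fintushel and Stern \cite{FS}, which in this generality follows from \cite{Ta,MT}.

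\begin{lem}\label{lem:sum}
In \eqref{eq:sum}, suppose that $H_2(X_2)$ is torsion-free and that $\SW_{X_1}$ and $\SW_{X_2}$ are nonzero. Then $\SW_X\neq0$. An essential torus of $X_1$ disjoint from $\Theta_1$ remains essential in $X$.
\end{lem}

\begin{proof}
Both groups $H_2(X_i)$ inject into $\mathcal A$, which gives the second claim. The element $\SW_{X_1}(\tau-\tau^{-1})^2$ is nonzero because $[\Theta_1]$ has infinite order. Since $\Z[\mathcal A]$ is a free module over the domain $\Z[H_2(X_2)]$, multiplication by $\SW_{X_2}$ is injective.
\end{proof}

\section{An exotic blown-up twin}\label{sec:twin}

\subsection{The construction of the four-manifold}
Take two tori, each with the reflection exchanging its coordinates, and form their equivariant connected sum at fixed points. We obtain a genus two surface with an orientation reversing involution $\theta$. The fixed set of $\theta$ is one nonseparating circle $\gamma$, and the quotient is a punctured Klein bottle. There is a symplectic basis $p_1,q_1,p_2,q_2$ of the first homology with
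\[
p_i\cdot q_i=1,\qquad \theta_*p_i=q_i,\qquad [\gamma]=p_1+q_1+p_2+q_2 .
\]
We identify this surface with $\Sigma$ so that, in homology,
\begin{equation}\label{eq:basis}
u_1=p_1,\qquad v_1=q_1-q_2,\qquad u_2=p_1+p_2,\qquad v_2=q_2.
\end{equation}
This is possible because the right-hand sides form a symplectic basis. Define
\[
\wt Q=\Sigma\times[-1,1]-\mathrm{int}\,\nu(\gamma\times\{0\}),\qquad
Q=\wt Q/\bigl((z,r)\sim(\theta z,-r)\bigr).
\]
The three-manifold $Q$ is orientable. Its boundary consists of $\Sigma=\Sigma\times\{1\}$ and a torus. The torus has a basis $g,\gamma'$, where $g$ is the image of half a meridian of $\gamma\times\{0\}$, and $\gamma'$ is the push-off of $\gamma$ given by the surface. Our manifold is
\[
W=V\cup_{\Sigma\times S^1}(Q\times S^1).
\]
It has $\chi(W)=3$, and $H_1(\partial W)$ has the basis $g,\gamma',m$.

The manifold $Q$ retracts to the punctured Klein bottle with the torus attached along its boundary. If $e_1,e_2$ are the cores of the two M\"obius bands, then
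\begin{equation}\label{eq:piQ}
\pi_1(Q)=\langle e_1,e_2,g\mid [g,e_1^2e_2^2]\rangle .
\end{equation}
A curve on $\Sigma$ picks up $g^{\pm1}$ at each crossing with $\gamma$. As $p_i\cdot\gamma=1$ and $q_i\cdot\gamma=-1$, we may orient $g$ so that in $H_1(Q)$
\begin{equation}\label{eq:HQ}
p_i=e_i-g,\qquad q_i=e_i+g,\qquad \gamma'=2e_1+2e_2 .
\end{equation}

Define $\varphi\colon H_1(Q\times S^1)\to\Z$ by $\varphi(e_i)=\varphi(g)=1$ and $\varphi(m)=0$. By \eqref{eq:basis} and \eqref{eq:HQ}, it takes the value $2$ on $v_2$ and vanishes on $u_1,v_1,u_2$. The coordinate $z_4$ is constant on $T_1$ and $T_2$, so it defines a class in $H^1(V;\Z)$. Twice this class agrees with $\varphi$ on $\partial V$. Thus $\varphi$ extends to $\varphi\colon\pi_1(W)\to\Z$. On $H_1(\partial W)$ its kernel has the basis $m$ and
\[
\kappa=\gamma'-4g .
\]

Fix points $z$ and $\theta z$ near $\gamma$, joined by a short arc in $\Sigma$ crossing $\gamma$. The image $\alpha\subset Q$ of $\{z\}\times[-1,1]$ is another arc from $z$ to $\theta z$. Together the two arcs form a loop representing $g$.

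\subsection{Fundamental group calculations}

\begin{prop}\label{prop:pi1}
The map $\varphi\colon\pi_1(W)\to\Z$ is an isomorphism.
\end{prop}

\begin{proof}
We use the base point $z$. Let $\bar H$ be the image of $H$ in $\pi_1(W)$; it is nilpotent. For a loop $c$ in $\Sigma-\gamma$, let $c^\theta$ be the loop $\theta(c)$, moved to $z$ along the short arc. The cylinder $c\times[-1,1]$ shows that
\begin{equation}\label{eq:conj}
c=g\,c^\theta g^{-1}
\end{equation}
(after replacing $g$ by its inverse, if necessary). Both families of loops, $c$ and $c^\theta$, realize all classes in $\gamma^\perp\subset H_1(\Sigma)$. This subgroup contains $v_1$ and $p_2+q_2$, which map to $y$ and $b$ in the abelianization $\bar H^{ab}$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. So each family generates $\bar H$, and by \eqref{eq:conj} the element $g$ normalizes $\bar H$.

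The class $p_1-p_2=2u_1-u_2$ lies in $\gamma^\perp$ and vanishes in $\bar H^{ab}$. By \eqref{eq:conj}, so does $\theta_*(p_1-p_2)=v_1$. Hence $\bar H^{ab}$ is generated by $b$. A nilpotent group with cyclic abelianization is cyclic, so $\bar H=\langle b\rangle$ and $m=1$. Proposition~\ref{prop:V}(3) now shows that $\bar H$ is the image of all of $\pi_1(V)$.

The group $\pi_1(Q)$ is generated by $\pi_1(\Sigma)$ and $g$. Therefore $\pi_1(W)$ is generated by $b$ and $g$. These commute by \eqref{eq:conj}, since $\theta_*$ fixes $p_2+q_2$. In $H_1(W)$ we have $p_2=0$, so $b=q_2=2g$ by \eqref{eq:HQ}. Thus $g$ generates $\pi_1(W)$, and $\varphi(g)=1$.
\end{proof}

\subsection{The equivariant intersection form}\label{ssec:form}
We use two closed genus two surfaces in $W$.
\begin{itemize}
\item The surface $D\subset\mathrm{int}\,V$ is obtained by tubing the twice punctured sphere $E$, along arcs in $\Sigma$, to two oppositely oriented punctured copies of $A$. It represents $E-2A$ in $T^4\#\cpkk$, so its square is $-1$.
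\item The surface $F$ consists of the annulus $\alpha\times S^1$ and two further punctured copies of $A$, which meet $\Sigma$ at $z$ and $\theta z$. After an isotopy of the identification \eqref{eq:basis}, parallel copies of $A$ pass through all points of the short arc. Hence $F$ is homologous to the boundary torus $g\times m$ and has square zero.
\end{itemize}
We take $D$ and $F$ disjoint. Since $z_4$ is constant on $A$ and $E$, the class $\varphi$ vanishes on both surfaces. They therefore define classes in $H_2(W;\Lambda)$. For the equivariant form $\lambda$ we have $\lambda(D,D)=-1$ and $\lambda(F,F)=\lambda(D,F)=0$.

\begin{prop}\label{prop:form}
The equivariant intersection form of $W$ is $\mathcal H\oplus\langle-1\rangle$.
\end{prop}

\begin{proof}
Since $\pi_1(\partial W)\to\pi_1(W)=\Z$ is onto, the module $L=H_2(W;\Lambda)$ is free of rank $b_2(W)=3$, and $\lambda$ presents $H_1(\partial W;\Lambda)=(\Lambda/(t-1))^2$; see \cite[Section~3]{CP}. We have $L=\Lambda D\oplus L_0$ with $L_0=D^\perp$. The module $L_0$ is projective, hence free of rank two.

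Let $I\subset L$ be generated by $F$ and the image of $H_2(\Sigma\times S^1;\Lambda)=H_1(\Sigma;\Lambda)\otimes[S^1]$. The latter classes are carried by $(\Sigma-\{z,\theta z\})\times S^1$, so they can be made disjoint from $D$, from $F$ and from each other. Thus $I\subset L_0$, and $\lambda$ vanishes on $I$.

We claim that $I\not\subset\mathfrak mL$ for every maximal ideal $\mathfrak m\subset\Lambda$. Let $\Bbbk=\Lambda/\mathfrak m$, let $\zeta\in\Bbbk$ be the image of $t$, and use the resulting twisted coefficients. Then $L/\mathfrak mL=H_2(W;\Bbbk)$. There are three cases.

If $\zeta=1$, then $F$ is the class of $g\times m$. By duality the kernel of $H_2(\partial W;\Bbbk)\to H_2(W;\Bbbk)$ is spanned by $\kappa\times m$. So $F\neq0$.

If $\zeta=-1\ne1$, the coefficients are trivial on $\Sigma$, so $\Sigma$ is a cycle. It meets $F$ in two points of opposite sign, which differ by the loop $g$. Their intersection number is $\pm(1-\zeta)\neq0$, so again $F\neq0$.

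Suppose that $\zeta^2\neq1$. Since $H_0(\Sigma;\Lambda)=\Lambda/(t^2-1)$, every class in $H_1(\Sigma;\Bbbk)$ lifts to $\Lambda$ coefficients. So it is enough to see that $H_2(\Sigma\times S^1;\Bbbk)\to H_2(W;\Bbbk)$ is nonzero. The boundary of $W$ is acyclic. By Poincar\'e duality and the Mayer--Vietoris sequence, we must show that
\[
H_1(\Sigma\times S^1;\Bbbk)\to H_1(V;\Bbbk)\oplus H_1(Q\times S^1;\Bbbk)
\]
is not injective, with $\zeta^{\pm1}$ as the twist. The source has dimension two. The first component factors through $H_1(H;\Bbbk)$, which vanishes because $H$ is nilpotent and acts by a nontrivial character. The derivative of the relator in \eqref{eq:piQ} with respect to $e_2$ is, up to a unit, $\zeta^2-1\neq0$. Hence $H_1(Q\times S^1;\Bbbk)=H_1(Q;\Bbbk)$ has dimension one. This proves the claim.

As $\lambda$ is nondegenerate, $I$ has rank one. Its saturation in $L_0$ is reflexive of rank one over a factorial ring, hence is generated by one isotropic element $\xi$. By the claim $\xi$ is unimodular, so it extends to a basis $\xi,\eta$ of $L_0$. The determinant of $\lambda$ is $(t-1)^2$ up to a unit, so after rescaling $\lambda(\xi,\eta)=t-1$. The cokernel of $\lambda$ is $\Z^2$ at $t=1$, so the symmetric polynomial $\lambda(\eta,\eta)$ vanishes there. Write it as $(2-t-t^{-1})h$ with $h$ symmetric. In the basis $\xi,\eta+h\xi$ the form on $L_0$ is $\mathcal H$.
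\end{proof}

\subsection{Computation of Seiberg--Witten invariants}
The double cover of $W$ is
\[
\wt W=V\cup(\wt Q\times S^1)\cup V .
\]
Its boundary has the basis $\mu=2g$, $\gamma'$, $m$, and $\kappa=\gamma'-2\mu$. Put $Z=\wt W(\kappa)$. Then $\pi_1(Z)=\Z$, $\chi(Z)=6$ and $\sigma(Z)=-2$. So $b_2^+(Z)=2$ and $H_2(Z)$ is torsion-free. The core torus of the filling is essential, because its meridian $\kappa$ is null-homologous in $\wt W$.

\begin{prop}\label{prop:SW}
$\SW_Z\neq0$.
\end{prop}

\begin{proof}
Undoing the four Luttinger surgeries in $\wt W(\mu)$ gives the fiber sum $R$ of two copies of $T^4\#\cpkk$ along $\Sigma$, glued by $\theta\times\mathrm{id}$. If we reverse the sign of the symplectic form on the second copy, $R$ is a symplectic sum \cite{Go}. It has $b_1(R)=4$.

Consider five disjoint tori in $R$: the rim torus $T_0=\gamma\times\{0\}\times S^1$, the tori $T_1,T_2$, and their copies $T_3,T_4$. The symplectic class and the canonical class vanish on all five. Let $R^\circ$ be their exterior, and let $\s_0$ be the restriction of the canonical spin$^c$ structure to $R^\circ$. For slopes $w_0,\dots,w_4$, let $\Phi(w_0,\dots,w_4)$ be the sum of the invariants of all extensions of $\s_0$ to the corresponding filling.

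We use only fillings in which either $w_0=\kappa$, or $w_i=\mu_i$ for all $i\geq1$. In the first case $\varphi$ extends over the filling, and in the second $b_1\geq3$. Thus $b_2^+=b_1+1>1$ in both cases. We make three claims.
\begin{enumerate}
\item[(a)] $\Phi(\mu,\mu_1,\dots,\mu_4)=\pm1$.
\item[(b)] $\Phi(\gamma',\mu_1,\dots,\mu_4)=0$.
\item[(c)] $\Phi(\kappa,w_1,\dots,w_4)=0$ if $w_i=\ell_i$ for some $i\geq1$.
\end{enumerate}
The extensions of $\s_0$ to $R$ differ by combinations of the five tori, so they have the same symplectic degree. By Taubes' theorems \cite{Ta0}, the canonical structure has invariant $\pm1$, and no other structure of that degree has a nonzero invariant. This is (a).

For (b) and (c) we compress surfaces, following \cite[Section~4.4]{SS}. Suppose that a surface in $R^\circ$ contains a nonseparating annulus lying in $\partial\nu T_i$ with slope $w_i$. In the filling, the surface is then homologous to one of genus one less. If the original surface has square zero and attains equality in the adjunction inequality for $\s_0$, every extension of $\s_0$ has vanishing invariant.

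For (b), use $\Sigma$, pushed so that a neighbourhood of $\gamma$ lies in $\partial\nu T_0$. For $w_1=\ell_1$, use the genus two surface formed by joining copies of $A$ from the two summands through the neck. It has $|c_1|=2$, and the first copy of $A$ can be placed to meet $\partial\nu T_1$ in an annulus of slope $\ell_1$. For $w_2=\ell_2$, use the genus three surface formed from $B$ in the first summand and two copies of $A$ in the second. It has $|c_1|=4$, and $B$ can be placed to meet $\partial\nu T_2$ in an annulus of slope $\ell_2$. All these surfaces have square zero. The cases $i=3,4$ are symmetric.

Now \eqref{eq:MMS} and (c), applied to one torus at a time, give
\[
\Phi(\kappa,\mu_1-\ell_1,\dots,\mu_4-\ell_4)=\pm\Phi(\kappa,\mu_1,\dots,\mu_4).
\]
Since $\kappa=\gamma'-2\mu$, the right-hand side is $\pm2$ by \eqref{eq:MMS}, (a) and (b). The left-hand side is a sum of invariants of $Z$. As spin$^c$ structures on $Z$ are determined by their Chern classes, $\SW_Z\neq0$.
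\end{proof}

\section{Exotic structures for aspherical three-manifolds}\label{sec:asph}

\subsection{The choice of the knot and the cover}
The use of characters on graph manifolds in the next proof follows an idea of Nagel \cite{Na}.

\begin{lem}\label{lem:cover}
Let $Y$ be a closed oriented aspherical three-manifold. There are a knot $K\subset Y$ and a finite cover $\wt Y\to Y$ such that
\begin{enumerate}
\item every component $K_1,\dots,K_r$ of the preimage of $K$ covers $K$ twice and is nonzero in $H_1(\wt Y;\Q)$;
\item $\SW_{S^1\times\wt Y}\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
By geometrization and \cite{Ag,PW}, the manifold $Y$ is virtually fibered or is a graph manifold. Using also \cite{LW}, we find a finite regular cover $Y_1\to Y$ of one of the following types:
\begin{enumerate}
\item[(i)] a surface bundle over the circle;
\item[(ii)] a circle bundle over a surface of positive genus, with nonzero Euler number;
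\item[(iii)] a union of pieces $S_v\times S^1$, with each $S_v$ of positive genus, glued along tori on which the two fibers are not parallel.
\end{enumerate}
Each type passes to finite covers and has $b_1>0$.

Let $Y_2\to Y_1$ be the cover given by $\pi_1(Y_1)\to(H_1(Y_1)/\mathrm{Tors})\otimes\Z/2\Z$. It is regular over $Y$. Choose $h\in\pi_1(Y_1)$ with nonzero image under this map. Then $h$ has order two in the deck group of $Y_2\to Y$. Every $\pi_1(Y)$-conjugate of $h^2$ is nonzero in $H_1(Y_1;\Q)$, and hence in $H_1(Y_2;\Q)$.

The invariants of $S^1\times\wt Y$ are those of $\wt Y$ \cite{Ba}. In case (i), take $\wt Y=Y_2$ and let $K$ represent $h$. Then (2) holds by \cite{MT}, since the Alexander polynomial of a fibered manifold is nonzero.

In the other cases choose an odd prime $p$. In case (iii) we require that $p$ divide none of the intersection numbers of adjacent fibers in $Y_2$. In each piece of $Y_2$ take one vertical torus over a nonseparating curve of the base which is part of a handle. Let $\wt Y\to Y_2$ be the $p$-fold cyclic cover dual to the union of these tori, and let $K$ represent $h^p$. The lifts of $K$ to $Y_2$ represent $p$-th powers, so they lift to $\wt Y$ with degree one. This gives (1).

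We next find a homomorphism $H_1(\wt Y)\to\Z/p\Z$ which is nonzero on all fibers. In case (ii) one exists because $p$ divides the Euler number of $\wt Y$. In case (iii), choose on each gluing torus of $Y_2$ the homomorphism with value $1$ on both fibers, and pull these back to $\wt Y$. Each piece has connected preimage, and each of its boundary tori has $p$ lifts. So on each piece of $\wt Y$ the values on the boundary curves of the base add up to zero. The homomorphisms therefore extend over the pieces, and hence over $\wt Y$.

For the resulting character $\rho$ of order $p$, all pieces and gluing tori are acyclic. Thus the Reidemeister torsion of $\wt Y$ at $\rho$ is nonzero. We have $b_1(\wt Y)\geq2$, so by Turaev's theorem \cite{Tu} this torsion is, up to a unit, the value of $\SW_{S^1\times\wt Y}$ at a square root of $\rho$. A square root exists since $p$ is odd. This proves (2).
\end{proof}

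\subsection{The construction of the four-manifolds}
Let $J_n$ be a twist knot with Alexander polynomial $1+n(t-2+t^{-1})$, and let $J_0$ be the unknot. Let $T$ be a copy of the torus $g\times m$ in a collar of $\partial W$. Define $W_n$ by replacing $\nu T$ with $S^1\times(S^3-\mathrm{int}\,\nu J_n)$. Here the circle factor is glued to $g$, the meridian of $J_n$ to $m$, and the longitude of $J_n$ to the meridian of $T$.

\begin{lem}\label{lem:Wn}
Each $W_n$ satisfies the hypotheses of Proposition~\ref{prop:top}.
\end{lem}

\begin{proof}
The exterior of $T$ is the union of $W$ and the product of $T$ with a pair of pants. Its fundamental group is generated by $g$ and the meridian of $T$, and $m$ is trivial in it. The knot group is normally generated by $m$, so it dies in $W_n$, together with the meridian of $T$. Thus $\pi_1(W_n)$ is generated by $g$. The degree one map from the knot exterior to the solid torus induces a map $W_n\to W$ which is the identity on the boundary. It is an isomorphism on $\pi_1$, and on homology with coefficients in $\Lambda$ by the Mayer--Vietoris sequence. Now apply Proposition~\ref{prop:form}.
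\end{proof}

Take $K$ and $\wt Y$ from Lemma~\ref{lem:cover}. Let $f\colon\partial W\to\partial P$ be the orientation preserving identification with $f(g)=\lambda_K$, $f(\kappa)=\mu_K$ and $f(m)=\pm s$. Define
\[
X_n=W_n\cup_f\bigl(S^1\times(Y-\mathrm{int}\,\nu K)\bigr).
\]
By \eqref{eq:spin}, Proposition~\ref{prop:top} and Lemma~\ref{lem:Wn}, every $X_n$ is homeomorphic to $S(Y)\#\cpkk$. Let $\wt X_n\to X_n$ be the cover corresponding to $\wt Y\to Y$. It has degree $2r$.

\begin{thm}\label{thm:asph}
We have $b_2^+(\wt X_n)>1$ and $M(\wt X_n)\to\infty$.
\end{thm}

\begin{proof}
The preimage of $W$ in $\wt X_0$ consists of $r$ copies of $\wt W$. In each copy $\kappa$ is glued to the meridian of $K_i$. So $\wt X_0$ is the fiber sum of $S^1\times\wt Y$ with $r$ copies of $Z$, along the essential tori $S^1\times K_i$ and the core torus of $Z$. We have $b_2^+>1$ from the first sum on. Proposition~\ref{prop:SW} and Lemmas~\ref{lem:cover} and~\ref{lem:sum} give $\SW_{\wt X_0}\neq0$.

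The lifts $\wt T_1,\dots,\wt T_r$ of $T$ are parallel to the tori $S^1\times K_i$, so they are essential by Lemma~\ref{lem:sum}. The manifold $\wt X_n$ is obtained by knot surgery with $J_n$ on each of them. With $\tau_i=e^{[\wt T_i]}$, formula \eqref{eq:knot} gives
\[
\SW_{\wt X_n}=\pm\,\SW_{\wt X_0}\prod_{i=1}^r\bigl(1+n(\tau_i-\tau_i^{-1})^2\bigr).
\]
The elements $\tau_i-\tau_i^{-1}$ are not zero divisors. Hence some coefficient on the right is a polynomial of degree $r$ in $n$. Each coefficient is a sum of at most $|\mathrm{Tors}\,H^2(\wt X_0)|$ values of $SW_{\wt X_n}$, and the theorem follows.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:irr}}
We adapt the determination of basic classes in \cite[Section~4.4]{SS}.

\begin{lem}\label{lem:basic}
Any two basic classes $c,c'$ of $\wt X_n$ satisfy $(c-c')^2\geq0$.
\end{lem}

\begin{proof}
The manifold $\wt X_n$ contains $r$ disjoint copies of $\wt W$. Each copy contains the surface $\Sigma$, a lift $\wt F$ of $F$, and the two lifts $D_1,D_2$ of $D$. We orient $\wt F$ so that $\Sigma\cdot\wt F=1$. In the $i$-th copy these four surfaces span a lattice $U_i$, the sum of a hyperbolic plane and $2\langle-1\rangle$.

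Put $\beta=b_1(\wt Y)=b_1(\wt X_n)$. Since $\chi(\wt X_n)=6r$, the orthogonal complement $U^\perp$ of $\bigoplus U_i$ has rank $2(\beta+r-1)$. Consider the tori $S^1\times\delta$, where $\delta$ runs through a basis of $H_1(\wt Y;\Q)$, and the tori $\{pt\}\times\partial\nu K_i$ for $i<r$. They are disjoint, have square zero and lie in $U^\perp$.

These tori are linearly independent. Indeed, dual classes are given by punctured surfaces in $\{pt\}\times\wt Y$, and by products of $S^1$ with arcs from $K_i$ to $K_r$. Both can be capped off, because $\mu_K$ and $s$ are null-homologous in the double cover of $W_n$. So the tori span a maximal isotropic subspace of $U^\perp\otimes\Q$. Every basic class vanishes on it by the adjunction inequality. The components of basic classes in $U^\perp\otimes\Q$ therefore lie in this subspace, and contribute nothing to squares.

Let $c_{(i)}$ be the component of $c$ in $U_i$. The numbers $c(D_j)$ are odd, and $|c(\Sigma)|,|c(\wt F)|\leq2$ by adjunction. Thus
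\[
c_{(i)}^2=2c(\Sigma)c(\wt F)-c(D_1)^2-c(D_2)^2\leq6 .
\]
On the other hand $c^2\geq2\chi+3\sigma=6r$, so equality holds for every $i$. After changing the sign of $c$ for a given $i$, we have $c(\Sigma)=c(\wt F)=2$ and $c(D_j)=\pm1$.

Orient $D_j$ so that the exceptional sphere used in it meets $\Sigma$ positively. Join this sphere through the neck to two copies of $A$ on the other side. We get a genus two surface of square $-1$, which meets $\Sigma$ positively in two points. It represents $D_j+2\wt F$ up to rim tori, on which $c$ vanishes. Smoothing its union with $\Sigma$ gives a surface of genus five and square three. Adjunction yields $c(D_j)+6+3\leq8$, so $c(D_j)=-1$.

Hence each $c_{(i)}$ is determined up to sign, and $(c-c')^2$ is a nonnegative multiple of $24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
By Theorem~\ref{thm:asph} and Lemma~\ref{lem:distinguish}, the manifolds $X_n$ with $M(\wt X_n)>0$ give infinitely many smooth structures on $S(Y)\#\cpkk$. Suppose that such an $X_n$ splits as $X'\#X''$. The group $\pi_1(Y)$ is not a nontrivial free product, so we may assume that $X''$ is simply connected. If $b_2(X'')=1$, then $X''$ is also a summand of $\wt X_n$. The blow-up formula then gives two basic classes whose difference has square $-4$, contradicting Lemma~\ref{lem:basic}. So $b_2(X'')=0$, and $X''$ is homeomorphic to $S^4$ by \cite{Fr}.
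\end{proof}

\section{Lens spaces and the main theorem}\label{sec:lens}

Let $Y$ be a lens space of order $2d$, and let $K$ be the core of a Heegaard solid torus. The second piece in \eqref{eq:spin} is then $T^2\times D^2$, attached along a slope $2d\lambda_K+j\mu_K$ with $j$ prime to $2d$. Here we keep $W$ fixed and vary the gluing. Let $f_n$ be the orientation preserving identification with
\[
f_n(g)=\lambda_K,\qquad f_n(m+n\kappa)=\mu_K,\qquad f_n(\kappa)=\pm s .
\]
By Propositions~\ref{prop:top}, \ref{prop:pi1} and~\ref{prop:form}, the resulting manifold
\[
X_n=W(2dg+jm+nj\kappa)
\]
is homeomorphic to $S(Y)\#\cpkk$. Its double cover $\wt X_n=\wt W(d\mu+jm+nj\kappa)$ has $H_1=\Z/d\Z$ and $b_2^+=1$.

\begin{thm}\label{thm:lens}
For these manifolds $M(\wt X_n)\to\infty$.
\end{thm}

\begin{proof}
The sum $\pm2$ in the proof of Proposition~\ref{prop:SW} shows that there is a spin$^c$ structure on $\wt W$ with $\Phi(\kappa)\neq0$. By \eqref{eq:MMS},
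\[
\Phi(d\mu+jm+nj\kappa)=\Phi(d\mu+jm)+nj\,\Phi(\kappa).
\]
The extensions of this structure to $\wt X_n$ differ by multiples of the core torus. That torus is a torsion class, since its meridian has infinite order in $H_1(\wt W)$. So the left-hand side is a sum of at most $d$ invariants of $\wt X_n$, and it tends to infinity in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Y=Y'\#Y''$, where $Y'$ is aspherical or a lens space of even order. Then $S(Y)=S(Y')\#S(Y'')$. Let $X_n$ be the manifolds constructed above for $Y'$, and put $N=S(Y'')\#(k-1)\cpkk$. This manifold is negative definite with $b_1(N)=0$, and every $X_n\#N$ is homeomorphic to $S(Y)\#k\cpkk$. By Theorem~\ref{thm:asph} or Theorem~\ref{thm:lens}, together with Lemma~\ref{lem:distinguish}, these manifolds represent infinitely many diffeomorphism types.

Reflecting the circle factor gives an orientation reversing diffeomorphism of $S(Y)$. Reversing orientations therefore proves the statement for $S(Y)\#k\cpk$.
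\end{proof}

\end{document}
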